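\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{hyperref}
\usepackage[letterpaper,centering,text={6.5in,9in}]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\ind}{\mathrm{index}}

\begin{document}

\title{Cylinders between ellipsoids by the continuity method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hind and Kerman on regular
$J$-holomorphic cylinders in $4$-dimensional ellipsoid cobordisms. One cylinder
is written down explicitly and is then followed along a path of almost complex
structures. The proof also removes their hypothesis on the orbit at the positive end.
\end{abstract}
\maketitle

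\section{Introduction}

Hind and Kerman \cite{hk} proved that, in a cobordism between two
$4$-dimensional ellipsoids, certain Reeb orbits of equal Conley-Zehnder index
are joined by a regular pseudoholomorphic cylinder. Such cylinders can be glued
to other curves, and in this way they lead to obstructions to stabilized
symplectic embeddings, see \cite{mc}. The hard step in \cite{hk} is to produce
a holomorphic building between the two orbits. This is done either by appeal to
Pardon's construction of contact homology \cite{pa}, or by an argument involving
domain dependent almost complex structures and neck stretching. In this note we
replace that step by an explicit formula. What remains is an open and closed
argument, which needs no gluing and no counting of curves.

\subsection{The Setting}
For rationally independent $a,b>0$ let
$$E(a,b)=\left\{\frac{\pi|z_1|^2}{a}+\frac{\pi|z_2|^2}{b}\le 1\right\}\subset\C^2,$$
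and let $\lambda$ be the restriction to $\partial E(a,b)$ of the standard
Liouville form $\lambda_0$. Its simple closed Reeb orbits are the circle
$\alpha$ in the $z_1$-axis, of period $a$, and the circle $\beta$ in the
$z_2$-axis, of period $b$. All closed orbits are nondegenerate, and each of the
numbers $3,5,7,\dots$ is the Conley-Zehnder index of exactly one of them.

Put $X=\C^2\smallsetminus\{0\}$ and $\omega=d\lambda_0$. The map
$(\tau,y)\mapsto e^{\tau/2}y$ identifies the symplectization
$(\R\times\partial E(a,b),d(e^\tau\lambda))$ with $(X,\omega)$. An almost
complex structure on it is \emph{$\lambda$-cylindrical} if it is invariant
under translation in $\tau$, sends $\partial_\tau$ to the Reeb vector field, and
restricts to a $d\lambda$-compatible complex structure on $\ker\lambda$. Such
structures are compatible with $\omega$.

Fix nested ellipsoids $E_1=E(a_1,b_1)\subset E_2=E(a_2,b_2)$ as above, with
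$a_j<b_j$, and denote their contact forms and orbits by
$\lambda_j,\alpha_j,\beta_j$. The completion of $E_2\smallsetminus\mathring E_1$
is again $(X,\omega)$, with its negative end at $0$ and its positive end at
$\infty$. An almost complex structure $J$ on $X$ is \emph{admissible} if it is
tamed by $\omega$, is $\lambda_1$-cylindrical near $0$, and is
$\lambda_2$-cylindrical near $\infty$. As in \cite{hk}, we call $J$
\emph{simply generic} if all its somewhere injective curves of genus zero are
regular. This holds for a residual set of admissible $J$, by \cite{dr}. All our
curves are connected and asymptotic to closed Reeb orbits at their punctures. A
cylinder \emph{from $\gamma^-$ to $\gamma^+$} has its negative end on
$\gamma^-$ and its positive end on $\gamma^+$.

\subsection{The Results}

\begin{theorem}\label{main}
Let $k\in\N$ satisfy $k<b_1/a_1$, and let $\gamma$ be the closed Reeb orbit of
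$\lambda_2$ with $\CZ(\gamma)=\CZ(\alpha_1^k)$. Then for every simply generic
admissible $J$ there is a regular $J$-holomorphic cylinder in $X$ from
$\alpha_1^k$ to $\gamma$.
\end{theorem}

The main result of \cite{hk}, Theorem 2 there, is the case in which $\gamma$ is
an iterate of $\alpha_2$. The bound on $k$ cannot simply be dropped, see
\cite[Section 1.2]{hk}.

Several ideas in the proof come from earlier work. Deforming a curve by means of
automatic transversality goes back to Gromov \cite{gr} and
Hofer-Lizan-Sikorav \cite{hls}. The closest use of it that we know is by McDuff
and Siegel \cite[Theorem E]{ms}, who show that a single cuspidal symplectic
curve in a closed $4$-manifold forces a count of holomorphic curves to be
positive. The integrable structure in Lemma \ref{ends} is of the kind used by
Mikhalkin and Siegel \cite{mis}. The estimate \eqref{chain} condenses the
analysis of multiple covers in \cite[Section 2]{hk} (see also
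\cite[Section 2]{mc}), and, as in \cite{hk}, covers are shown to be regular
using the work of Wendl \cite{we}. The new point is the model cylinder, together
with the observation that it can be deformed to every simply generic $J$. No
result of \cite{hk} is used.

\subsection{Structure}
Section \ref{plan} reduces Theorem \ref{main} to two propositions. After the
index formula is recalled in Section \ref{index}, these are proved in Sections
\ref{model} and \ref{limit}.

\section{Proof of Theorem \ref{main}}

\subsection{The Plan}\label{plan}
By a \emph{path} we mean a smooth family $J_t$, $t\in[0,1]$, of admissible
almost complex structures, all cylindrical outside one compact shell
$K=\{c^{-1}\le|z|\le c\}$. Any two admissible structures are joined by a path,
since they are sections of bundles with contractible fibres. A path may vary on
the ends of $X$, but the Reeb orbits, and so the relevant spaces of maps, do
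not depend on $t$. The \emph{cokernel} of a curve is that of its linearized
Cauchy-Riemann operator, and the curve is \emph{regular} if its cokernel is zero.

We use the following general facts.

\begin{enumerate}
\item[(F1)] \emph{Automatic transversality} \cite[Theorem 1]{we}. For any
admissible $J$, an immersed cylinder of index zero in $X$ is regular, and a
non-immersed one has a cokernel of dimension at least two.

\smallskip\noindent
(All orbits have odd Conley-Zehnder index, so the normal Chern number of such a
cylinder is $c_N=-1$. Let $Z$ be its number of critical points, counted with
multiplicity. Wendl's theorem gives regularity when $0>c_N+Z$, that is, when
$Z=0$. Otherwise it says that the kernel modulo automorphisms has dimension at
least $2Z$. As the index is zero, so does the cokernel.)
\smallskip

\item[(F2)] \emph{Simple curves and generic paths} \cite{dr},
\cite[Lectures 6 and 7]{wl}. Every nonconstant curve is a possibly branched
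cover of a somewhere injective curve, whose injective points are dense. Any path
can be perturbed inside $K$, keeping $J_0$ and $J_1$ fixed, so that for $0<t<1$
every $J_t$-holomorphic curve with an injective point in the interior of $K$ is
parametrically regular. This means that its linearized operator becomes onto
when the derivative in $t$ is added, so its cokernel has dimension at most one.
\smallskip

\item[(F3)] \emph{Compactness} \cite{behwz}, \cite[Lecture 9]{wl}. If
$t_n\to t$, then any sequence of $J_{t_n}$-holomorphic cylinders with fixed
asymptotic orbits has a subsequence converging to a $J_t$-holomorphic building
of genus zero with the same two ends. (The required energy bound comes from
Stokes' Theorem.)
\end{enumerate}

Call an admissible $J$ \emph{almost regular} if every somewhere injective
$J$-holomorphic curve of genus zero, having both positive and negative
punctures, has a cokernel of dimension at most one. Let $k$ and $\gamma$ be as
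in Theorem \ref{main}.

\begin{proposition}\label{I}
For some admissible $J_0$ there is an immersed $J_0$-holomorphic cylinder from
$\alpha_1^k$ to $\gamma$.
\end{proposition}

\begin{proposition}\label{II}
Given a path, suppose that $t_n\to t$ and that for each $n$ there is a
$J_{t_n}$-holomorphic cylinder from $\alpha_1^k$ to $\gamma$. If $J_t$ is almost
regular, then there is a regular $J_t$-holomorphic cylinder from $\alpha_1^k$
to $\gamma$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Join the structure $J_0$ of Proposition \ref{I} to $J_1=J$ by a path as in (F2).
A curve with both positive and negative punctures crosses $K$. Hence $J_t$ is
almost regular for $0<t<1$, and so is $J_1$ since it is simply generic. Let $T$
be the set of $t\in[0,1]$ for which there is a regular $J_t$-holomorphic
cylinder from $\alpha_1^k$ to $\gamma$. Such cylinders have index zero, so
$0\in T$ by Proposition \ref{I} and (F1). The set $T$ is open by the implicit
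function theorem. Thus $T\cap(0,1]$ is nonempty and open, and by Proposition
\ref{II} it is closed in $(0,1]$. Therefore $1\in T$.
\end{proof}

\subsection{Index formula}\label{index}
Define the \emph{rank} of a closed Reeb orbit $\eta$ on $\partial E(a,b)$, of
period $A$, by
$$r(\eta)=\lfloor A/a\rfloor+\lfloor A/b\rfloor .$$
This is the number of closed orbits of period at most $A$, so the rank lists the
orbits in order of period. The standard formula for the Conley-Zehnder index
reads $\CZ(\eta)=2r(\eta)+1$. A genus zero curve $w$ in $X$ with one positive
end $\eta$ and negative ends $\eta_1,\dots,\eta_m$ therefore has
\begin{equation}\label{ind}
\ind(w)=m-1+\CZ(\eta)-\sum_{i=1}^m\CZ(\eta_i)
=2\Big(r(\eta)-\sum_{i=1}^m r(\eta_i)\Big).
\end{equation}
Since $\lfloor px\rfloor\ge p\lfloor x\rfloor$ for $p\in\N$, we have
\begin{equation}\label{super}
r(\eta^p)\ge p\,r(\eta).
\end{equation}
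Finally, the hypothesis $ka_1<b_1$ says that
\begin{equation}\label{skinny}
\text{for $1\le j\le k$, the orbit of $\lambda_1$ of rank $j$ is $\alpha_1^j$.}
\end{equation}
In particular $r(\gamma)=r(\alpha_1^k)=k$.

\subsection{Proof of Proposition \ref{I}}\label{model}
We first describe the two ends of the cylinder. In the next lemma $a$ may be
smaller or larger than $b$.

\begin{lemma}\label{ends}
For each $E(a,b)$ there is a diffeomorphism $\Psi$ of $X$, preserving both
coordinate axes and both ends, such that $I=\Psi^*i$ is $\lambda$-cylindrical.
Moreover, for $\epsilon>0$ and $n\in\N$, the $I$-holomorphic curve
$\zeta\mapsto\Psi^{-1}(\epsilon\zeta^n,\zeta)$, $\zeta\in\C^*$, has
\begin{itemize}
\item a negative end on $\alpha^n$ at $\zeta=0$, if $na<b$;
\item a positive end on $\alpha^n$ at $\zeta=\infty$, if $na>b$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the holomorphic $\C$-action
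$\phi_\sigma(z)=(e^{2\pi\sigma/a}z_1,e^{2\pi\sigma/b}z_2)$. For imaginary
$\sigma$ it is unitary and restricts to the Reeb flow on $\partial E(a,b)$. For
real $\sigma$ each trajectory in $X$ crosses the unit sphere once,
transversally. So
$$\Psi(\tau,y)=\phi_\tau\big(y/|y|\big)$$
is a diffeomorphism from $X=\R\times\partial E(a,b)$ to $X$ that preserves the
axes and the ends. It carries translation in $\tau$ and the Reeb flow to the
real and imaginary parts of the action. Hence $I$ is translation invariant and
sends $\partial_\tau$ to the Reeb vector field. The map $y\mapsto y/|y|$ pulls
$\lambda_0$ back to a positive multiple of $\lambda$. It therefore takes
$(\ker\lambda,d\lambda)$, up to a positive factor, to the complex tangencies of
the unit sphere with the form $\omega$. Thus $I$ is $\lambda$-cylindrical.

Writing $\zeta=e^{2\pi(s+i\theta)}$, we have
$$(\epsilon\zeta^n,\zeta)=\phi_{nas}\big(\epsilon e^{2\pi in\theta},\;
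e^{2\pi(1-na/b)s}e^{2\pi i\theta}\big).$$
In both cases of the lemma the second entry on the right decays exponentially
at the end in question. Since $\Psi^{-1}$ turns $\phi_{nas}$ into translation by
$nas$, that end is asymptotic to the trivial cylinder over $\alpha^n$.
\end{proof}

Let $\Psi_j$ and $I_j$ be given by Lemma \ref{ends} for $E_j$, and let $L_j$ be
the punctured $z_j$-axis. Both $L_1$ and $L_2$ are holomorphic for $I_1$ and
for $I_2$.

Suppose that $C\subset X$ is a properly embedded symplectic cylinder which is
$I_1$-holomorphic near $0$ and $I_2$-holomorphic near $\infty$. Choose a
compatible complex structure on $TX|_C=TC\oplus TC^\omega$ that preserves the
summands and equals $I_1$ near $0$ and $I_2$ near $\infty$. Extend it to a
compatible structure $J_0$ on $X$ with the same behavior at the ends. Both steps
are possible because the compatible complex structures on a symplectic vector
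space form a contractible set. Then $J_0$ is admissible and $C$ is
$J_0$-holomorphic. It remains to find a suitable $C$.

\medskip
\noindent{\bf Case 1.} \emph{$\gamma=\alpha_2^\ell$ with $\ell a_2<b_2$.}
Here $k=r(\gamma)=\ell$. Take $C=L_1$, which runs from $\alpha_1$ to $\alpha_2$.
Its unbranched $k$-fold cover is the required immersed cylinder.

\medskip
\noindent{\bf Case 2.} \emph{$\gamma=\alpha_2^\ell$ with $\ell a_2>b_2$.}
Let $\chi\colon\C\to[0,1]$ be smooth, with $\chi(\zeta)=1$ for $|\zeta|\le1$
and $\chi(\zeta)=0$ for $|\zeta|\ge2$. Consider the properly embedded cylinders
\begin{align*}
C_-&=\Psi_1^{-1}\big\{\big(\epsilon\,\chi(\zeta)\,\zeta^k,\ \zeta\big):\zeta\in\C^*\big\},\\
C_+&=\Psi_2^{-1}\big\{\big(\epsilon\,(1-\chi(\zeta))\,\zeta^\ell,\ \zeta\big):\zeta\in\C^*\big\}.
\end{align*}
Outside the compact annulus $1\le|\zeta|\le2$ they are holomorphic, for $I_1$
and $I_2$ respectively. On that annulus they converge in $C^1$ to pieces of
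$L_2$ as $\epsilon\to0$. So both are symplectic for small $\epsilon>0$. By Lemma
\ref{ends}, the negative end of $C_-$ is on $\alpha_1^k$, because $ka_1<b_1$,
and the positive end of $C_+$ is on $\alpha_2^\ell$, because $\ell a_2>b_2$.

Now $C_-$ coincides with $L_2$ near $\infty$, and $C_+$ coincides with $L_2$
near $0$. Dilations of $X$ preserve $I_1$, $I_2$ and $L_2$, and only rescale
$\omega$. After dilating each cylinder we may therefore assume that $C_-=L_2$ in
$\{|z|\ge1\}$ and $C_+=L_2$ in $\{|z|\le2\}$. Then
$$C=\big(C_-\cap\{|z|\le2\}\big)\cup\big(C_+\cap\{|z|\ge1\}\big)$$
is the desired cylinder.

\medskip
\noindent{\bf Case 3.} \emph{$\gamma=\beta_2^\ell$.} (This case is not needed
for the theorem of \cite{hk}.) Since $\ell b_2>a_2$, we can construct $C_+$ as
in Case 2 with the two coordinates exchanged. Its positive end is then on
$\beta_2^\ell$, and it equals $L_1$ in $\{|z|\le2\}$. Join $C_-\cap\{|z|\le1\}$
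to $C_+\cap\{|z|\ge2\}$ by the embedded annulus
$$\zeta\mapsto\big(\zeta\sin\rho(|\zeta|),\ \zeta\cos\rho(|\zeta|)\big),
\qquad 1\le|\zeta|\le2,$$
where $\rho=0$ near $1$ and $\rho=\pi/2$ near $2$. This annulus is symplectic,
since $\lambda_0$ pulls back to the standard Liouville form of $\C$. \qed

\subsection{Proof of Proposition \ref{II}}\label{limit}
Let $\mathbf H$ be a limit building given by (F3). By Stokes' Theorem each
nonconstant curve of $\mathbf H$ has a positive puncture. From any puncture we
can therefore climb, level by level, to the positive end $\gamma$ of
$\mathbf H$. No curve has two positive punctures, since the two ascents from it
would close up to a loop and $\mathbf H$ has genus zero.

Climb from the negative end $\alpha_1^k$ of $\mathbf H$. This selects one curve
in each level. Let $u$ be the one in the cobordism level, let $\gamma^+$ be its
positive end, and let $\gamma^-$ be the negative end through which we reach it.
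In a symplectization level, Stokes' Theorem shows that the period, and hence the
rank, does not decrease as we climb. So
\begin{equation}\label{squeeze}
r(\gamma^+)\le k\le r(\gamma^-).
\end{equation}
We show that $u$ is the required cylinder.

Write $u$ as a $p$-fold cover of a somewhere injective curve $w$. Then $w$ has
genus zero and one positive end $\eta$, with $\gamma^+=\eta^p$. Label its
negative ends $\eta_1,\dots,\eta_m$ so that $\gamma^-=\eta_1^q$, where $q\le p$
is the local degree of the cover at this puncture of $u$. Since $J_t$ is almost
regular, $\ind(w)\ge-1$. By \eqref{ind} the index is even, so $\ind(w)\ge0$.
Together with \eqref{ind}, \eqref{super} and \eqref{squeeze}, this gives
\begin{equation}\label{chain}
q\,r(\eta_1)\ \le\ p\sum_{i=1}^m r(\eta_i)\ \le\ p\,r(\eta)\ \le\ r(\gamma^+)\ \le\ k .
\end{equation}
Put $j=r(\eta_1)$. As $qj\le k$, it follows from \eqref{skinny} that
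$\eta_1=\alpha_1^j$ and that $\gamma^-=\alpha_1^{qj}$ has rank $qj$. By
\eqref{squeeze} we then have $qj\ge k$, so every inequality in \eqref{chain} is
an equality. That is,
$$q=p,\qquad m=1,\qquad \ind(w)=0,\qquad \gamma^+=\gamma,\qquad \gamma^-=\alpha_1^k .$$

Thus $w$ is a cylinder of index zero. Its cokernel has dimension at most one, so
it is immersed by (F1). The covering map has degree $p$ and has local degree $p$
over both punctures of $w$, so it is $\zeta\mapsto\zeta^p$ on $\C^*$. Hence $u$
is an immersed cylinder from $\alpha_1^k$ to $\gamma$. It has index zero, and
so it is regular by (F1). \qed

\end{document}
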